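\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Modules of curves and separating sets]{Modules of connecting curves and separating sets: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the two main results of Brakalova, Markina and Vasil'ev on extremal functions for Fuglede's module. Their extension of Rodin's theorem is reduced, by one substitution, to Bernoulli's inequality. Their formula for the module of the separating sets in a spherical ring of a polarizable Carnot group is obtained by estimating the proportion of radial curves that a set can meet. This covering argument uses no potential theory and no approximation. It shows that the extremal function is admissible for every rectifiable separating set, with no exceptional family.
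\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be $\R^n$, $n\ge2$, or more generally a polarizable Carnot group. A \emph{condenser} in $G$ consists of a bounded domain and two disjoint compact subsets of its closure, the plates. Curves that join the plates carry length, and sets that separate the plates carry area. Both families therefore fall under the following definition of Fuglede~\cite{Fug}.

\begin{definition}
Let $E$ be a system of measures on a measure space $(Y,m)$. A measurable function $\rho\ge0$ is admissible for $E$ if $\int\rho\,d\mu\ge1$ for all $\mu\in E$. The module $M_p(E)$ is the infimum of $\int\rho^p\,dm$ over the admissible functions. An admissible function attaining the infimum is called extremal.
\end{definition}

Throughout, $1<p,q<\infty$ and $1/p+1/q=1$, and functions are Borel.

Rodin~\cite{Rodin} found the extremal function for a plane foliation by curves. Brakalova, Markina and Vasil'ev~\cite{BMV}, see also~\cite{BMV2}, obtained two main results. The first extends Rodin's formula to curves and hypersurfaces in $\R^n$, and to the Heisenberg group \cite[Theorems 3, 4, 8]{BMV}. The second gives the module of all rectifiable sets separating the boundary spheres of a ring in $G$ \cite[Theorems 6, 7]{BMV}. We prove both. Theorem numbers and comparisons refer to the 2014 arXiv text of~\cite{BMV}.

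Section~\ref{s:rodin} treats the first result. In~\cite{BMV} it is derived from the Beurling--Badger criterion~\cite{Badger}, with a coarea lemma in the case of hypersurfaces. Ciska-Niedzia\l omska and Niedzia\l omski~\cite{CN} derive it, in any codimension, from a formula for the level sets of a submersion and an identity between Jacobians. We need none of these tools. The gain here is nevertheless modest and we claim no new idea: the argument is a form of the classical length--area method, and fibred systems of measures in an abstract space were already treated by Ohtsuka~\cite{Oht}.

Section~\ref{s:groups} treats the second result, and contains the substantial simplification. The difficulty is to prove that the candidate extremal function $\rho_0$ is admissible. The proof in~\cite{BMV} follows Gehring~\cite{Geh} and Ziemer~\cite{Zie}. It tests the $p$-sub-Laplace equation against functions built from the distance to a separating set, averages over translates of the set, and passes to the limit along parallel surfaces. It then applies Fuglede's lemma and the equality of capacity and module, and obtains admissibility for almost every set. The duality theorems in metric spaces \cite{JL,LR} hold up to multiplicative constants, and the sharp inequality of~\cite{EP} goes in the opposite direction, so these results do not give the exact value.

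Our route is direct. We put a probability measure on the radial curves of Kor\'anyi--Reimann~\cite{KR} and Balogh--Tyson~\cite{BT}, and prove that a rectifiable set $\sigma$ is met with probability at most $\int_\sigma\rho_0$. A separating set is met by every radial curve, so $\int_\sigma\rho_0\ge1$. Measures on curves are the standard dual objects to the module, see~\cite{ADS}. It is also a known idea to bound the curves meeting a set by its Hausdorff measure of codimension one, up to a constant, see~\cite{HMM}. What we add is a way to get the exact constant: a small piece of $\sigma$ is thickened by much less than its diameter, but by much more than its width.

\section{Rodin's theorem in $\R^n$}\label{s:rodin}

\subsection{Connecting curves and separating sets}

Let $D$ be a compact subset of a $C^1$ hypersurface in $\R^n$, with $H^{n-1}(D)>0$. Let $F$ be a $C^1$ homeomorphism of $D\times[a,b]$ onto $\Omega'\subset\R^n$, with Jacobian $I>0$. In the notation of~\cite{BMV}, $F=f\circ\mathbf u$ and $I=I_f$. Put $c_x(t)=F(x,t)$ and $\sigma_t=F(D\times\{t\})$.

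\begin{theorem}\label{t:curves}
Define $\ell$ on $D$ and $\rho_0$ on $\Omega'$ by
\[
\ell(x)=\int_a^b\Big(\frac{|\dot c_x|}{I}\Big)^qI\,dt,
\qquad
\rho_0\circ F=\frac1{\ell}\Big(\frac{|\dot c_x|}{I}\Big)^{\frac1{p-1}}.
\]
Then $\rho_0$ is extremal for the $p$-module of $\{c_x\}_{x\in D}$, and this module equals $\int_D\ell^{1-p}\,dH^{n-1}$. The family is a complete extremal family: $\int_{c_x}\rho_0\,ds=1$ for every $x$.
\end{theorem}

\begin{theorem}\label{t:surfaces}
Let $w=|\nabla(t\circ F^{-1})|\circ F$, and put
\[
\ell(t)=\int_Dw^pI\,dH^{n-1},\qquad \rho_0\circ F=\frac1\ell\,w^{\frac1{q-1}}.
\]
Then $\rho_0$ is extremal for the $q$-module of $\{\sigma_t\}_{a\le t\le b}$, and this module equals $\int_a^b\ell^{1-q}\,dt$.
\end{theorem}

\subsection{Proofs of Theorems \ref{t:curves} and \ref{t:surfaces}}

\begin{lemma}\label{l:fibre}
Let $(X,\eta)$ and $(T,\omega)$ be $\sigma$-finite measure spaces, and let $F\colon X\times T\to Y$ be a bimeasurable bijection. Let $m$ and $\mu_x$, $x\in X$, be measures on $Y$. Suppose that there are measurable $I,J\colon X\times T\to(0,\infty)$ such that, for all $\rho\ge0$,
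\begin{equation}\label{e:change}
\int\rho\,dm=\int_X\int_T(\rho\circ F)\,I\,d\omega\,d\eta,
\qquad
\int\rho\,d\mu_x=\int_T(\rho\circ F)\,J\,d\omega .
\end{equation}
Suppose also that $\ell(x)=\int_T(J/I)^qI\,d\omega$ is positive and finite. Then the function given by $\rho_0\circ F=(J/I)^{q-1}/\ell$ is extremal, $\int\rho_0\,d\mu_x=1$ for every $x$, and $M_p(\{\mu_x\})=\int_X\ell^{1-p}\,d\eta$.
\end{lemma}

\begin{proof}
The measure $d\pi_x=\ell^{-1}(J/I)^qI\,d\omega$ is a probability on $T$. Write an arbitrary $\rho\ge0$ as $\rho\circ F=h\cdot(\rho_0\circ F)$. Since $(q-1)p=q$, the formulas~\eqref{e:change} become
\[
\int\rho^p\,dm=\int_X\ell^{1-p}\int_Th^p\,d\pi_x\,d\eta,
\qquad
\int\rho\,d\mu_x=\int_Th\,d\pi_x .
\]
If $h$ has mean at least $1$, then so does $h^p\ge1+p(h-1)$. For $h\equiv1$ both means equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:curves}]
Apply Lemma~\ref{l:fibre} with $X=D$, $T=[a,b]$ and $J=|\dot c_x|$. Here~\eqref{e:change} consists of the usual changes of variables for volume and length, and $q-1=1/(p-1)$.
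\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:surfaces}]
Exchange $X$ with $T$ and $p$ with $q$, and let $J$ be the area Jacobian of $F(\cdot,t)$. The differential of $F$ takes a unit cube with horizontal base to a parallelepiped with volume $I$ and base area $J$. Its height is $1/w$, because $\nabla(t\circ F^{-1})$ is normal to the base and has inner product $1$ with $\dot c_x$. Hence $J/I=w$, and Lemma~\ref{l:fibre} applies.
\end{proof}

\begin{remark}
Lemma~\ref{l:fibre} requires no smoothness. For instance, let $F$ be a $W^{1,1}$ homeomorphism of a neighbourhood of $D\times[a,b]$ that preserves null sets, with $I>0$ and $\ell<\infty$ almost everywhere. The first formula in~\eqref{e:change} holds by~\cite{Haj}. The second holds for almost every $x$, by absolute continuity on lines. The remaining curves lie in a null set, on which we put $\rho_0=\infty$. Then $\rho_0$ is still extremal, and the formula for the module in Theorem~\ref{t:curves} is unchanged.
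\end{remark}

\section{Spherical rings in polarizable groups}\label{s:groups}

\subsection{Polarizable groups}

Let $G$ be a Carnot group with identity $e$, first layer $V_1$, dilations $\delta_s$, homogeneous dimension $Q$ and Haar measure $dg$. We write $|A|$ for the Haar measure of $A$. An inner product on $V_1$ determines the horizontal gradient $\nabla_0$, the length of horizontal curves and the Carnot--Carath\'eodory distance $d_{cc}$. The open $r$-neighbourhood of $U$ for $d_{cc}$ is denoted by $U^r$.

Let $u_2$ be the fundamental solution of the sub-Laplacian, and let $N=u_2^{1/(2-Q)}$; in $\R^n$ take $N=|x|$. The function $N$ is homogeneous of degree one and smooth off $e$. The group is \emph{polarizable} if $N$ is $\infty$-harmonic off $e$. Put
\[
\lambda=\|\nabla_0N\|,\qquad Z=\{e\}\cup\{\lambda=0\},\qquad S_s=\{N=s\},\qquad S^*=S_1\setminus Z .
\]
Polarizability enters only through the following polar coordinates.

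\medskip\noindent
{\bf Theorem A} (Balogh and Tyson~\cite{BT}).
{\it There are a Radon measure $v$ on $S^*$ and a homeomorphism $(\xi,s)\mapsto\gamma_\xi(s)$ of $S^*\times(0,\infty)$ onto $G\setminus Z$ with the following properties. Each $\gamma_\xi$ is a smooth horizontal curve with
\[
N(\gamma_\xi(s))=s,\qquad \lambda(\gamma_\xi(s))=\lambda(\xi),\qquad \|\dot\gamma_\xi(s)\|=1/\lambda(\xi),
\]
and for $h\ge0$,
\begin{equation}\label{e:polar}
\int_Gh\,dg=\int_{S^*}\int_0^\infty h(\gamma_\xi(s))\,s^{Q-1}\,ds\,dv(\xi).
\end{equation}}

We call the $\gamma_\xi$ \emph{radial curves}. Fix $0<a<b<\infty$, and set
\begin{gather*}
R=\{a<N<b\},\qquad \tau=(1-q)(Q-1),\\
C=\int_{S^*}\lambda^p\,dv,\qquad K=\int_a^bs^\tau\,ds .
\end{gather*}

\subsection{Surface measure}

Let $d(g,g')=|g^{-1}g'|_G$, where $|\cdot|_G$ is any continuous homogeneous norm. Thus $d$ may be $d_{cc}$, or the gauge distance given by $N$. With $\diam$ the $d$-diameter, put
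\[
\HH_\delta(A)=\inf\Big\{c\sum_ir_i^{Q-1}:\ A\subset\bigcup_iU_i,\ \diam U_i\le r_i,\ 0<r_i<\delta\Big\},
\]
and $\HH=\lim_{\delta\to0}\HH_\delta$. Everything below applies equally to the spherical Hausdorff measure: read $\diam U$ as twice the infimum of the radii of the $d$-balls containing $U$. In both cases $\diam$ is left invariant and homogeneous of degree one. Moreover, there are constants $L$ and $\kappa(\eps)$, with $\kappa(\eps)\to1$ as $\eps\to0$, such that
\begin{equation}\label{e:diam}
\diam U\le r\quad\Longrightarrow\quad \diam_{cc}U\le Lr,\quad \diam U^{\eps r}\le\kappa(\eps)\,r .
\end{equation}
Indeed, we may assume that $e\in U$ and $r=1$. Then $U$ lies in a fixed compact set, and $d$ is uniformly continuous on compact sets.

For a unit vector $\nu\in V_1$, let $x_\nu(g)$ be the inner product of $\nu$ with the $V_1$-component of $\log g$. This is a homomorphism $G\to\R$, homogeneous of degree one, with $\|\nabla_0x_\nu\|=1$.

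The value of the module depends on the normalization of $\HH$. As in~\cite{BMV}, we take the normalization in which the coarea formula reads
\begin{equation}\label{e:coarea}
\int_Gh\,\|\nabla_0u\|\,dg=\int_\R\int_{\{u=s\}}h\,d\HH\,ds .
\end{equation}
We use~\eqref{e:coarea} only for $u=N$ and $u=x_\nu$, so it merely fixes the area of spheres and hyperplanes. This normalization is the usual one in $\R^n$. In a Carnot group it is available for the spherical measure of a vertically symmetric distance, such as the Kor\'anyi distance of an $H$-type group; see \cite{Mag05,Mag,CM}.

Rectifiability has its standard meaning on Carnot groups~\cite{FSSC}, which in $\R^n$ is the classical one. A \emph{regular hypersurface} is the zero set of a continuous function on an open set whose horizontal gradient is continuous and nowhere zero. A set is \emph{rectifiable} if countably many regular hypersurfaces cover it up to an $\HH$-null set.

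\subsection{The module of connecting curves}

Let $f$ be a $C^1$ contact diffeomorphism defined near $\overline R$, with Jacobian $J_f>0$. Put $c_\xi=f\circ\gamma_\xi|_{[a,b]}$ and $I=s^{Q-1}J_f(\gamma_\xi(s))$.

\begin{theorem}\label{t:contact}
Let $\ell(\xi)=\int_a^b(\|\dot c_\xi\|/I)^qI\,ds$. The $p$-module of $\{c_\xi\}_{\xi\in S^*}$ equals $\int_{S^*}\ell^{1-p}\,dv$, and the function with value $\ell^{-1}(\|\dot c_\xi\|/I)^{q-1}$ at $c_\xi(s)$ is extremal.
\end{theorem}

\begin{proof}
By~\eqref{e:polar}, Lemma~\ref{l:fibre} applies with $X=S^*$, $T=[a,b]$ and $J=\|\dot c_\xi\|$.
\end{proof}

On the first Heisenberg group, where $dv=d\theta\,d\alpha$ in the coordinates of~\cite{BMV}, this is \cite[Theorem 8]{BMV} with one correction. The weight printed there is $I\sqrt{\cos\alpha}$. The extra factor must be deleted: for $f=\mathrm{id}$, $a=1$ and $p=4$ it would not give the value $\pi^2(\log b)^{-3}$ of~\cite{KR}.

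\begin{corollary}\label{c:ring}
The family $\Gamma$ of all locally rectifiable curves joining $S_a$ to $S_b$ in $R$ has $M_p(\Gamma)=CK^{1-p}$.
\end{corollary}

\begin{proof}
For $f=\mathrm{id}$ we have $\ell=K\lambda^{-q}$. So the radial curves have module $CK^{1-p}$, with extremal function $K^{-1}N^\tau\lambda$. This function is $\|\nabla_0u\|$ for $u=K^{-1}\int_a^Ns^\tau ds$. Since $u=0$ on $S_a$ and $u=1$ on $S_b$, it is admissible for all of $\Gamma$.
\end{proof}

\subsection{The module of separating sets}

A relatively closed set $\sigma\subset R$ is \emph{separating} if $\overline R\setminus\sigma$ is the union of two disjoint relatively open sets, one containing $S_a$ and the other $S_b$. Let $E$ be the system of the restrictions of $\HH$ to the rectifiable separating sets. Let $E_0$ be the system of its restrictions to the spheres $S_s$, $a<s<b$.

\begin{theorem}\label{t:main}
We have $M_q(E)=M_q(E_0)=KC^{1-q}$. The function
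\[
\rho_0=C^{-1}N^{1-Q}\lambda^{p-1},
\]
restricted to $R$, is extremal for both systems, and $\int_{S_s}\rho_0\,d\HH=1$ for every $s$.
\end{theorem}

\begin{proof}
First, $E_0\subset E$. Indeed, $S_s\setminus Z$ is a regular hypersurface. Formula~\eqref{e:coarea} with $u=N$ and $h=\mathbf 1_Z$ gives $\HH(S_s\cap Z)=0$ for almost every $s$, and hence for every $s$ by dilation.

By~\eqref{e:polar}, $\int_R\rho_0^q\,dg=KC^{1-q}$. Since $\rho_0^{q-1}=C^{1-q}N^\tau\lambda$, formula~\eqref{e:coarea} gives, for any $\rho\ge0$,
\begin{equation}\label{e:spheres}
\int_R\rho\,\rho_0^{q-1}\,dg=C^{1-q}\int_a^bs^\tau\int_{S_s}\rho\,d\HH\,ds .
\end{equation}
If $\rho$ is admissible for $E_0$, the right-hand side is at least $\int_R\rho_0^q\,dg$. H\"older's inequality then yields $\int_R\rho^q\,dg\ge\int_R\rho_0^q\,dg$. Thus $M_q(E)\ge M_q(E_0)\ge KC^{1-q}$. By homogeneity $\int_{S_s}\rho_0\,d\HH$ does not depend on $s$, and~\eqref{e:spheres} with $\rho=\rho_0$ shows that it equals $1$.

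It remains to check that $\rho_0$ is admissible for $E$. This is Corollary~\ref{c:adm} below.
\end{proof}

With Corollary~\ref{c:ring}, this gives the duality $M_p(\Gamma)^{1/p}M_q(E)^{1/q}=1$.

\subsection{Admissibility of the extremal function}

Give the radial curves the probability measure $d\eta=C^{-1}\lambda^p\,dv$. They have speed $1/\lambda$, so~\eqref{e:polar} says that
\begin{equation}\label{e:mean}
\int_{S^*}\length(\gamma_\xi\cap O)\,d\eta(\xi)=\int_O\rho_0\,dg
\end{equation}
for every open set $O$. For $A\subset R$, let $P(A)$ be the outer $\eta$-measure of the set of those $\xi$ for which $\gamma_\xi$ meets $A$. The set function $P$ is countably subadditive.

\begin{theorem}\label{t:cross}
Every rectifiable Borel set $\sigma\subset R$ satisfies
\[
P(\sigma)\le\int_\sigma\rho_0\,d\HH .
\]
\end{theorem}

We need two standard facts, which we prove for completeness. Call a set \emph{$\theta$-flat} if some $x_\nu$ is $\theta$-Lipschitz on it with respect to $d_{cc}$. Every set is $1$-flat.

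\begin{lemma}\label{l:flat}
For each $\theta>0$, a rectifiable Borel set is the disjoint union of an $\HH$-null set and countably many $\theta$-flat Borel sets.
\end{lemma}

\begin{proof}
Let $g_0$ lie on a regular hypersurface $\{h=0\}$. Rescale $h$ so that $\nu=\nabla_0h(g_0)$ is a unit vector. Near $g_0$ we have $\|\nabla_0(x_\nu-h)\|\le\theta$. Integrating along geodesics, we see that $x_\nu-h$ is $\theta$-Lipschitz on a small ball about $g_0$. The part of $\{h=0\}$ in this ball is therefore $\theta$-flat. Countably many such parts cover each hypersurface, and we make them disjoint.
\end{proof}

\begin{lemma}\label{l:slab}
For every bounded Borel set $A$ and every unit vector $\nu\in V_1$,
\[
|A|\le c\,(\diam A)^{Q-1}\osc_Ax_\nu .
\]
\end{lemma}

\begin{proof}
We may assume that $A$ is compact. Slice it by~\eqref{e:coarea} with $u=x_\nu$, and translate the slices into the subgroup $W=\{x_\nu=0\}$. It then suffices to prove that $\HH(B)\le c\,(\diam B)^{Q-1}$ for compact $B\subset W$ with $\HH(B)>0$.

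On $W$ the measure $\HH$ is left invariant, homogeneous, and locally finite by~\eqref{e:coarea}. Hence it is doubling, and every ball of $W$ contains a copy $g\delta_rB$, $g\in W$, that fills a fixed proportion of its measure. Fix a ball $O$ of $W$ and $\delta>0$. By Vitali's covering theorem, $O$ is, up to a null set, a disjoint union of copies $B_i$ of diameter less than $\delta$. (Remove finitely many copies filling a fixed proportion of $O$, and repeat in the open set that remains.) The ratio $(\diam B_i)^{Q-1}/\HH(B_i)$ is the same for all copies, so
\[
\HH_\delta(O)\le\sum_ic\,(\diam B_i)^{Q-1}=\frac{c\,(\diam B)^{Q-1}}{\HH(B)}\,\HH(O).
\]
Let $\delta\to0$ and divide by $\HH(O)\in(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cross}]
Fix $0<\eps<1$, and let $A\subset R$ be $\theta$-flat with $\HH(A)<\infty$. Take $\delta$ so small that $e\notin\overline{R^\delta}$. Let $U\subset A$ with $\diam U\le r<\delta$.

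A radial curve runs from $e$ to infinity. If it meets $U$, it must leave $U^{\eps r}$ in both directions, so its length in $U^{\eps r}$ is at least $2\eps r$. By~\eqref{e:diam}, the set $U^{\eps r}$ has diameter at most $\kappa(\eps)r$, and $x_\nu$ oscillates on it by at most $(2\eps+L\theta)r$. Hence~\eqref{e:mean} and Lemma~\ref{l:slab} give
\[
2\eps r\,P(U)\le\int_{U^{\eps r}}\rho_0\,dg
\le(2\eps+L\theta)\,r\cdot c\,\big(\kappa(\eps)r\big)^{Q-1}\sup_{A^\delta}\rho_0 .
\]
Divide by $2\eps r$, sum over a cover of $A$ by such sets $U$, and take the infimum over the covers. Then let $\delta\to0$. Since $\rho_0$ is uniformly continuous near $\overline R$, we obtain
\begin{equation}\label{e:key}
P(A)\le\Big(1+\frac{L\theta}{2\eps}\Big)\,\kappa(\eps)^{Q-1}\,\HH(A)\,\sup_A\rho_0 .
\end{equation}
With $\theta=1$, this shows that $P$ vanishes on $\HH$-null sets. It also vanishes on $R\cap\{\rho_0=0\}$, because no radial curve meets $Z$.

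We may assume that $\int_\sigma\rho_0\,d\HH<\infty$. Apply Lemma~\ref{l:flat} with $\theta=\eps^2$, and subdivide the pieces according to the size of $\rho_0$. Apart from a set on which $P$ vanishes, $\sigma$ is then a disjoint union of $\eps^2$-flat Borel sets $A_j$ with
\[
0<\sup_{A_j}\rho_0\le(1+\eps)\inf_{A_j}\rho_0 .
\]
In particular $\HH(A_j)<\infty$. Adding the inequalities~\eqref{e:key} for these sets gives
\[
P(\sigma)\le\Big(1+\frac{L\eps}2\Big)\,\kappa(\eps)^{Q-1}(1+\eps)\int_\sigma\rho_0\,d\HH .
\]
Let $\eps\to0$.
\end{proof}

\begin{corollary}\label{c:adm}
We have $\int_\sigma\rho_0\,d\HH\ge1$ for every rectifiable separating set~$\sigma$.
\end{corollary}

\begin{proof}
Each arc $\gamma_\xi([a,b])$ is connected and joins $S_a$ to $S_b$, so it meets $\sigma$. Thus $P(\sigma)=1$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{remark}
The function $u$ from the proof of Corollary~\ref{c:ring} is the capacitary potential of the ring, and $\|\nabla_0u\|^{p-1}=CK^{1-p}\rho_0$. So Corollary~\ref{c:adm} can be written as
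\[
\int_\sigma\|\nabla_0u\|^{p-1}\,d\HH\ge CK^{1-p}=\int_R\|\nabla_0u\|^p\,dg .
\]
This is the inequality of \cite[Theorem 7]{BMV}. It is stated there for $M_q$-almost every $\sigma$, and holds here for every $\sigma$.
\end{remark}

\end{document}
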